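# Bound Defect Pairs and Their Unbinding in Chaotic Parametrically Driven Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defect chaos in parametrically driven waves is analyzed within the two-dimensional Ginzburg-Landau equations that Riecke and Granzow studied numerically. For their nonlinear coefficients, dispersion and group velocity we prove that a periodic system has a chaotic attractor on which defect pairs unbind at a sharp value $b_c$ of the forcing. Above $b_c$ a defect can only be annihilated by the one with which it was created. Below $b_c$ chains of creation and annihilation events span the system, at a rate that vanishes like $(b_c-b)^\gamma$ with $\gamma\approx5.44$. For weak diffusive damping the result extends to systems with arbitrarily many defects. The proof rests on a reduction to the Lorenz equations with their classical parameters.

## I. Introduction

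When a stripe pattern becomes chaotic, dislocations are often created and annihilated persistently. In thermal equilibrium the loss of order in two dimensions is tied to the unbinding of such defects. Whether deterministic pattern-forming systems have a comparable transition is much harder to decide, since no free energy is available.

Riecke and Granzow proposed parametrically driven waves as a candidate [1]. In one dimension these waves can undergo pairs of phase slips that cancel each other [2]. In two dimensions the simulations of [1] showed defect trajectories forming small space-time loops at strong forcing and much larger ones at weak forcing. It was left open whether this change is gradual or a true transition.

Further simulations [3,4] found a jump in the number of defects and a change of the loop-size distribution from exponential to algebraic. In [4] unbinding was identified with the proliferation of loops that extend across the whole system. This evidence is numerical, and it cannot exclude that such loops are merely rare on the ordered side. Rigorous work on space-time chaos in Ginzburg-Landau equations, such as [5], has dealt with interacting solitons. We know of no published proof of chaotic bound pairs, or of their unbinding, in the equations of [1].

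Here we prove both and obtain a critical exponent. In the first part we show that the interaction of three Fourier modes produces a Lorenz attractor of the full equations. In the second part we determine all defect trajectories on this attractor and show that spanning loops are strictly absent on one side of a threshold. The attractor lies close to onset. Its chaos is low-dimensional, so the regime differs from the extensive chaos simulated in [1,4].

Several ingredients are borrowed. Lorenz-type equations are known to arise near symmetric equilibria with three zero eigenvalues [6]. Three interfering plane waves are known in optics to have zeros when their amplitudes satisfy the triangle inequality [7]. For the Lorenz attractor itself we rely on Tucker's computer-assisted theorem [8] and on the estimates of [9,10]. The measure of small balls in that attractor has been discussed in [11]; we derive the bounds we need, uniformly in the forcing.

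## II. Ginzburg-Landau Equations in Two Dimensions

The amplitudes of the two counterpropagating waves depend on $\mathbf r=(X,Y)$ and $T$ and satisfy

$$\partial_TA+s\partial_XA=d\nabla^2A+aA+bB+cA(|A|^2+|B|^2)+gA|B|^2,\tag{1}$$

$$\partial_TB-s\partial_XB=d^*\nabla^2B+a^*B+bA+c^*B(|A|^2+|B|^2)+g^*B|A|^2.\tag{2}$$

Here $b$ is the forcing and $a=a_r+ia_i$ contains the damping and detuning. We use the cubic terms in the form of [1] (those of [4] are written differently) and take

$$c=-1+4i,\qquad g=-1-12i,\qquad s=0.2,\qquad d=d_r+0.5i.\tag{3}$$

The value in [1] is $d_r=1$. Boundary conditions are periodic, and the phase space is the Sobolev space $H^6$.

The equations are invariant under translations and under a common phase shift of $A$ and $B$. These operations form a group $\mathbb T^3$. They are also invariant under the inversion $(A,B)(\mathbf r)\to(B^*,A^*)(-\mathbf r)$.

The linearization about $A=B=0$ acts on the Fourier mode $\mathbf q$ through

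$$\begin{pmatrix}\lambda&b\\ b&\lambda^*\end{pmatrix},\qquad \lambda(\mathbf q)=a-d|\mathbf q|^2-isq_X.\tag{4}$$

The mode is damped if $\mathrm{Re}\,\lambda<0$ and $|\lambda|>b$.

Defects are zeros of $A$. Their trajectories join at creation and annihilation events. A *bound pair* is a loop consisting of just two trajectories. A *spanning line* is a chain that is infinite when the periodic system is unrolled onto the plane. A defect-free pattern has a *mean wavevector*, the spatial average of $\nabla\arg A$, which is fixed by its winding numbers.

**Theorem.** *Assume (3). Let either $N=1$ and $d_r=1$, or let $N$ be arbitrary and $d_r>0$ sufficiently small. There are a value of $a$, a periodic domain of $N\times N$ cells, two wavevectors $\mathbf q_1,\mathbf q_2$ and a forcing $b_c>0$ such that the following holds for all $b$ near $b_c$.*

*(a) Equations (1,2) have an asymptotically stable invariant set $\mathcal A_b$, which is the $\mathbb T^3$-orbit of a Lorenz attractor. Along typical solutions on it, defect pairs are created at a rate that is bounded below independently of $b$. Each cell contains at most one pair at a time.*

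*(b) For $b>b_c$, in every solution starting sufficiently near $\mathcal A_b$, a newly created defect can be annihilated only by its partner. Whenever the pattern is free of defects its mean wavevector is $\mathbf q_2$.*

*(c) For $b<b_c$, typical solutions on $\mathcal A_b$ also produce spanning lines. Each consists of $N$ pairs, and each such event switches the mean wavevector between $\mathbf q_2$ and $\mathbf q_1$. The events occur at a rate*

$$R(b)\asymp(b_c-b)^\gamma,\qquad \gamma=1+\sigma_u/\sigma_c.\tag{5}$$

*Here $\sigma_u$ and $-\sigma_c$ are the unstable and the weakest stable eigenvalue of the saddle of the Lorenz attractor at $b_c$. The construction makes $\gamma$ as close as desired to $1+\frac3{16}(\sqrt{1201}-11)=5.435\ldots$*

"Typical" means almost every with respect to the Sinai-Ruelle-Bowen (SRB) measure $\mu$ of the Lorenz attractor, which has a positive Lyapunov exponent. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with positive constants independent of $b$. "Smooth" means of as high a finite order as is needed.

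Sections III–V treat $N=1$, and Sec. VI treats general $N$.

## III. Dynamics in a Single Cell

### Three critical modes

We first choose three angles. Let $\varphi_0=-\pi/2$ and $\varphi_2=\arccos\kappa$, with $\kappa>0$ small. For $\varphi_1$ write

$$C=\cos\varphi_1,\quad S=\sin\varphi_1,\quad p=2C+8S,\quad E=3C+4S-(C+2)p,$$

and require

$$p\,(12C+8)=78E,\qquad -\arctan\tfrac14<\varphi_1<0.\tag{6}$$

At the left end of this interval $p=0$ and $E=2C>0$. At the right end $p=2$ and $E=-3$. Thus (6) has a root, and there $p>0$ and $E>0$.

We take $b=b_0$, $a=ib_0$ and $\mathbf q_0=0$, and seek $\mathbf q_1,\mathbf q_2$ with $\lambda(\mathbf q_j)=-b_0e^{i\varphi_j}$. This means

$$d_r|\mathbf q_j|^2=b_0\cos\varphi_j,\qquad 0.5|\mathbf q_j|^2+0.2\,q_{jX}=b_0(1+\sin\varphi_j).\tag{7}$$

For $d_r=1$ it gives $q_{jX}=5b_0K_j$, where $K_j=1+\sin\varphi_j-\frac12\cos\varphi_j$. Here $0.25<K_1<0.52$, and $K_2\to2$ as $\kappa\to0$. We set $b_0=\kappa/(25K_2^2)$, so that $q_{2Y}=0$ and $q_{1Y}^2=b_0(C-25b_0K_1^2)$. The cell is the torus whose wavevectors are $\mathbf q=n_1\mathbf q_1+n_2\mathbf q_2$ with integer $n_j$.

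All other modes are damped. To see this, put $W=|\mathbf q|^2/b_0$ and $K=n_1K_1+n_2K_2$. The inequality $|\lambda|\le b_0$ reads

$$W^2+(K+W/2-1)^2\le1.$$

Since $C>0.97$, we have $W\ge0.96\,n_1^2$ for small $\kappa$, so $|n_1|\le1$. If $|n_1|=1$, the inequality forces $0.22\le K\le0.8$, which leaves only $\mathbf q_1$. If $n_1=0$, it forces $-\frac12\le K\le2$, which leaves $\mathbf q_0$ and $\mathbf q_2$. Finally, $\mathrm{Re}\,\lambda<0$ for every $\mathbf q\ne0$.

At $\mathbf q_1$ and $\mathbf q_2$ the matrix (4) has a simple zero eigenvalue and a negative one. At $\mathbf q_0$ it is a nilpotent Jordan block. The center subspace is therefore

$$\begin{aligned}(A_j,B_j)&=z_j\,(e^{-i\varphi_j/2},e^{i\varphi_j/2}),\qquad j=1,2,\\ (A_0,B_0)&=\big(e^{i\pi/4}(z_0+iw_0),\,e^{-i\pi/4}(z_0-iw_0)\big),\end{aligned}\tag{8}$$

with complex $z_j$ and $w_0$. The group $\mathbb T^3$ rotates the phases of $(z_0,w_0)$, $z_1$ and $z_2$ independently. The inversion conjugates all four coordinates, so their real values form an invariant subspace.

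We unfold this point by the deviation $\Pi$ of $(a_r,a_i,b,s)$ from its critical value. Allowing $s$ to vary is harmless. Rescaling lengths by $\ell$, time by $\ell^2$ and amplitudes by $1/\ell$ maps $(a,b,s)$ to $(\ell^2a,\ell^2b,\ell s)$ and leaves $c,d,g$ unchanged. Thus $s=0.2$ can be restored at the end by slightly changing the size of the cell.

Let $m_j=b-|\lambda(\mathbf q_j)|$. To first order

$$m_j=\delta b+\delta a_r\cos\varphi_j+(\delta a_i-q_{jX}\,\delta s)\sin\varphi_j.$$

If $a_r$ and all $m_j$ vanish to this order, then $\delta a_i=\delta b$ and

$$(1+\sin\varphi_j)\,\delta b=q_{jX}\sin\varphi_j\,\delta s,\qquad j=1,2.$$

Since $\sin\varphi_1<0<\sin\varphi_2$ and $q_{1X}q_{2X}>0$, this implies $\delta b=\delta s=0$. Hence $(a_r,m_0,m_1,m_2)$ are local coordinates in parameter space.

### The reduced equations

For small $\Pi$ there is a smooth, locally attracting center manifold that respects the symmetries [12]. Equations (1,2) have no quadratic terms, so the cubic terms on it are obtained by projection.

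Put $I_j=|z_j|^2$, $I=I_0+I_1+I_2$ and $w_0=0$. The $\mathbf q_j$-component of the nonlinearity in (1) is

$$\big[c(2I-I_j)+(c+g)I\big]A_j+(c+g)B_j\sum_{k\ne j}e^{-i\varphi_k}I_k,$$

and similarly in (2). The left null vector of (4) gives the combination $\frac12(e^{-i\varphi_j/2}A_j+e^{i\varphi_j/2}B_j)$. It equals $z_j\cos\varphi_j$ for $j=1,2$ and $-w_0$ for $j=0$. The cubic term in its equation is $z_j\sum_kG_{jk}I_k$, with

$$\begin{aligned}G_{jj}&=\mathrm{Re}\big[(2c+g)e^{-i\varphi_j}\big]=-3\cos\varphi_j-4\sin\varphi_j,\\ G_{jk}&=\mathrm{Re}\big[(3c+g)e^{-i\varphi_j}+(c+g)e^{-i\varphi_k}\big]=-4\cos\varphi_j-2\cos\varphi_k-8\sin\varphi_k\quad(k\ne j).\end{aligned}$$

As $\kappa\to0$, with rows and columns ordered $0,1,2$,

$$G\to\begin{pmatrix}4&-p&-8\\ 8-4C&-3C-4S&-4C-8\\ 8&-p&-4\end{pmatrix}.\tag{9}$$

The lower right $2\times2$ block has determinant $4E>0$.

By symmetry, the exact reduced equations depend smoothly on $I_1,I_2$ and have the form

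$$\cos\varphi_j\,\frac{dI_j}{dT}=2I_j\Big[m_j+\sum_kG_{jk}I_k+\dots\Big],\qquad j=1,2,\tag{10}$$

$$\frac d{dT}\binom{z_0}{w_0}=L(\Pi,I_1,I_2)\binom{z_0}{w_0}+\binom{n_z}{n_w}.\tag{11}$$

The dots stand for quadratic terms in $(z_0,w_0)$ that contain $w_0$, and for terms of second order in $\Pi$ and the squared amplitudes. The matrix $L$ is real, with

$$L_{11},L_{22}=a_r+O(I_1,I_2),\qquad L_{12}=-a_i-b+O(I_1,I_2),$$

$$L_{21}=-m_0-G_{01}I_1-G_{02}I_2+\text{second order}.$$

The terms $n_z,n_w$ are at least cubic in $(z_0,w_0)$. At $\Pi=0$ and $I_1=I_2=w_0=0$ the cubic part of $n_w$ is $-G_{00}|z_0|^2z_0$.

Let $O$ be the mixed mode with $z_0=w_0=0$ and $I_j=I_j^*$, at which the brackets in (10) vanish. Let $\tau$ and $\Delta$ be the trace and determinant of $L^*=L(\Pi,I_1^*,I_2^*)$. To first order, $(I_1^*,I_2^*)$ is an invertible linear function of $(m_1,m_2)$, and

$$\tau=2a_r+O(I_1^*,I_2^*),\qquad \Delta=-2b_0(m_0+G_{01}I_1^*+G_{02}I_2^*).$$

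We may therefore prescribe these four quantities. With $\nu=4C/(3E)$ and small $\epsilon>0$ we take

$$I_j^*=\epsilon\nu+O(\epsilon^2),\qquad \tau=-11\epsilon+O(\epsilon^2),\qquad \Delta=-270\epsilon^2+O(\epsilon^3).\tag{12}$$

Then $\Pi=O(\epsilon)$. We introduce $t=\epsilon T$ and

$$z_0=\frac{\epsilon u}{\sqrt{2b_0}},\qquad L^*_{11}z_0+L^*_{12}w_0=\frac{\epsilon^2v}{\sqrt{2b_0}},\qquad I_j=I_j^*+\frac{\epsilon^2\xi_j}{2b_0},$$

so that $w_0=O(\epsilon^2)$. Using $L^{*2}=\tau L^*-\Delta$, equations (10,11) become

$$\begin{aligned}\dot u&=v+O(\epsilon),\\ \dot v&=-11v+u\,\big(270+G_{00}|u|^2+G_{01}\xi_1+G_{02}\xi_2\big)+O(\epsilon),\\ \cos\varphi_j\,\dot\xi_j&=2\nu\,\big(G_{j0}|u|^2+G_{j1}\xi_1+G_{j2}\xi_2\big)+O(\epsilon).\end{aligned}\tag{13}$$

The remainders are $O(\epsilon)$ together with their derivatives on bounded sets. We always fix $\kappa$ first and then take $\epsilon$ small. The symbol $o(1)$ denotes a quantity that can be made arbitrarily small in this way.

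### The Lorenz attractor

Consider real $u,v$. Since $\cos\varphi_2=\kappa$ is small and $G_{22}<0$, the variable $\xi_2$ relaxes rapidly. Fenichel's theorem [13] gives a smooth attracting three-dimensional manifold for $\epsilon=0$, and it persists for small $\epsilon$. It contains $O$ and can be taken symmetric under $(u,v)\to(-u,-v)$. With $Z=-p\xi_1$, (9) shows that it is

$$\xi_2=2u^2+Z/4+o(1).\tag{14}$$

Inserting this into (13) gives $\dot Z=(2\nu/C)[p(12C+8)u^2-EZ]+o(1)$. By (6) and the choice of $\nu$, the flow on the manifold is, up to terms that are $o(1)$ together with their derivatives,

$$\dot u=v,\qquad \dot v=-11v+u(270-12u^2-Z),\qquad \dot Z=\tfrac83(78u^2-Z).\tag{15}$$

The substitution $x=\sqrt{24}\,u$, $y=\sqrt{24}\,(u+v/10)$, $z=(Z+12u^2)/10$ turns (15) into

$$\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z.$$

These are the classical Lorenz equations. Their attractor persists under $C^2$-small perturbations [8,10]. The real subspace therefore contains an asymptotically stable Lorenz attractor $\Lambda$ with saddle $O$. We define $\mathcal A_b=\mathbb T^3\Lambda$.

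It remains to admit complex $u,v$. Write $(u,v)=e^{i\vartheta}(\mathbf e_1+i\mathbf e_2)$ with orthogonal real vectors and $|\mathbf e_2|\le|\mathbf e_1|$. Then $M=\mathrm{Im}(u^*v)$ satisfies $|M|=|\mathbf e_1||\mathbf e_2|$.

By (13), $\dot M=-11M+\Psi$, where $\Psi$ is $O(\epsilon)$ in $C^2$. The set $M=0$ is the $\mathbb T^3$-orbit of the real subspace and is invariant. Hence $\Psi$ vanishes both for $\mathbf e_1=0$ and for $\mathbf e_2=0$, which gives $|\Psi|\le O(\epsilon)|M|$. Thus $M$ decays exponentially, and so does the bound $|\mathbf e_2|\le|M|^{1/2}$ on the distance from that orbit.

Now take an arbitrarily small compact symmetric neighborhood of $\Lambda$ in the real subspace that the flow maps into its interior after a fixed time. By continuity, the same map preserves the set of states with $(\mathbf e_1,\xi_1,\xi_2)$ in this neighborhood and $|M|$ sufficiently small. Their limit sets have $M=0$ and so lie in $\mathcal A_b$. Therefore $\mathcal A_b$ is asymptotically stable in the center manifold, and hence in $H^6$ [12].

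We also need to know that $\Lambda$ lies on one side of its saddle:

$$Z\ge\delta_0(u^2+v^2)\quad\text{on }\Lambda,\tag{16}$$

with a fixed $\delta_0>0$. By symmetry, the corrections to $\dot u$ and $\dot v$ in (15) are $o(1)(|u|+|v|)$. The corrections to $\dot Z$ and to (14) are $o(1)(|Z|+u^2+v^2)$. Thus

$$\dot Z=-\tilde\sigma Z+208u^2+o(1)(u^2+v^2)$$

with a function $\tilde\sigma=\frac83+o(1)$. For $Q=\delta_0(u^2+v^2)$ we obtain

$$\Big(\frac d{dt}+\tilde\sigma\Big)(Z-Q)\ge(208-3\delta_0)u^2+19\delta_0v^2-\text{const}\cdot\delta_0|uv|-o(1)(u^2+v^2).$$

For small $\delta_0$ the right side is nonnegative. Orbits in $\Lambda$ are bounded for all negative times, so integration from $t=-\infty$ proves (16).

## IV. Dynamics of the Defects

### Location of the zeros

We use the spatial coordinates

$$\theta=\mathbf q_1\cdot\mathbf r+\arg z_1-\varphi_1/2,\qquad \chi=\mathbf q_2\cdot\mathbf r+\arg z_2-\varphi_2/2-\theta.$$

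By symmetry it suffices to study the real subspace. Put $\rho=\sqrt{\epsilon\nu}$, $R_j=|z_j|/\rho$, and $\omega=e^{i\pi/4}(z_0+iw_0)/\rho$.

The center manifold differs from (8) by terms of order $|\Pi|\rho+\rho^3$. Therefore

$$e^{-i\theta}A/\rho=R_1+R_2e^{i\chi}+\omega e^{-i\theta}+O(\epsilon),\tag{17}$$

where the error is $O(\epsilon)$ in $C^3$ with respect to $\theta,\chi,R_1,R_2,\omega$. On $\Lambda$ we have $R_j=1+O(\epsilon)$ and $\omega=O(\sqrt\epsilon)$.

Zeros of $A$ can thus occur only near $\chi=\pi$. There the imaginary part of (17) vanishes on a single smooth curve $\chi(\theta)$. Let $-f(\theta)$ be the real part on this curve:

$$f=\sqrt{R_2^2-[\mathrm{Im}\,(\omega e^{-i\theta})]^2}-R_1-\mathrm{Re}(\omega e^{-i\theta})+O(\epsilon).$$

The defects are exactly the zeros of $f$, and their charges are given by the sign of $f'$.

For $\omega=0$ the state is invariant under a shift of $\theta$ at fixed $\chi$ combined with a phase shift. Then $f$ is exactly independent of $\theta$, and we call its value $f_0(R_1,R_2)$. It follows that

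$$f=f_0-\mathrm{Re}(\omega e^{-i\theta})+O(\sqrt\epsilon\,|\omega|),\qquad f_0=R_2-R_1+O(\epsilon),\tag{18}$$

where the first error is measured in $C^2$ with respect to $\theta$ and the second in $C^1$ with respect to $R_j$. It matters that the first error is proportional to $|\omega|$. For every $\omega\ne0$, however small, $f$ has exactly one maximum and one minimum per period. Both are nondegenerate, and their values are

$$f_\pm=f_0\pm|\omega|\big(1+O(\sqrt\epsilon)\big).\tag{19}$$

The line $u=v=0$ is invariant and meets $\Lambda$ only in $O$, so $\omega$ never vanishes on the other orbits of $\Lambda$.

There are now three possibilities.

- If $f_->0$, there is no defect. Expression (17) winds once around zero as $\chi$ increases by $2\pi$, and the mean wavevector is $\mathbf q_2$.
- If $f_+<0$, there is no defect and no winding, and the mean wavevector is $\mathbf q_1$.
- If $f_-<0<f_+$, the cell contains exactly two defects, of opposite charge.

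On $\mathcal A_b$ the field $B$ is the conjugated inverted image of $A$ up to a symmetry, so its defects behave in the same way.

### Loops and lines

Define the sets of states $P_2=\{f_-\ge0\}$ and $P_1=\{f_+\le0\}$. An *episode* is a maximal time interval during which $f_-<0<f_+$. Each finite end of an episode lies in exactly one of $P_1$ and $P_2$.

Unroll $\theta$ onto the real line. Let $\theta_n^-(t)<\theta_n^+(t)$ be the two zeros adjacent to the $n$-th minimum of $f$. At an end in $P_2$ the zeros merge at the minima, so $\theta_n^+$ meets $\theta_n^-$. At an end in $P_1$ they merge at the maxima, so $\theta_n^+$ meets $\theta_{n+1}^-$.

If both ends lie in the same set, the episode therefore consists of bound pairs. If they lie in different sets, the trajectories join in the order

$$\dots,\ \theta_n^-,\ \theta_n^+,\ \theta_{n+1}^-,\ \theta_{n+1}^+,\ \dots$$

and form a spanning line. Such a *switching* episode changes the mean wavevector. Between any visit to $P_1$ and any visit to $P_2$ there is at least one.

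### The threshold

Let $\Gamma$ be the value of $f_0$ at $O$. From (18) and the definition of $\xi_j$,

$$f_0-\Gamma=\frac{\epsilon}{4b_0\nu}\big(\xi_2-\xi_1+O(\epsilon)(|\xi_1|+|\xi_2|)\big).$$

By (14), the bracket equals $2u^2+(\frac14+\frac1p)Z+o(1)(|Z|+u^2+v^2)$. By (16), it is comparable to $Z$ on $\Lambda$.

From now on $\kappa$ and $\epsilon$ are fixed, and constants may depend on them. Then $|\omega|\asymp|u|+|v|$, and (19) yields

$$f_0\ge\Gamma,\qquad f_+-\Gamma\asymp\operatorname{dist}(\,\cdot\,,O)\qquad\text{on }\Lambda.\tag{20}$$

Thus $f_+$ attains its minimum over the whole chaotic attractor at the steady state $O$. This is why the transition is sharp.

To place the system at $\Gamma=0$, set $I_1^*=\epsilon\nu$, $\tau=-11\epsilon$ and $\Delta=-270\epsilon^2$. By (18), $\Gamma$ vanishes for some $I_2^*=\epsilon\nu+O(\epsilon^2)$. This determines $a$, $s$ and the forcing $b_c$.

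We now vary $b$ alone, with $|b-b_c|\le\epsilon^3$, so that (12) remains valid. Since $\partial_bm_j=1$, inversion of the $2\times2$ block of (9) gives

$$\partial_b(I_1^*,I_2^*)=\frac{(-4C-4,\ C-4S)}{4E}+o(1),$$

and hence

$$\partial_b\Gamma=\frac1{2\epsilon\nu}\left(\frac{5C+4-4S}{4E}+o(1)\right)>0.\tag{21}$$

So $\Gamma$ has the sign of $b-b_c$, and $|\Gamma|\asymp|b-b_c|$.

Let $b>b_c$. By (20), $f_+\ge\Gamma>0$ on $\Lambda$. By (18), $f$ can come close to zero only when $|\omega|\ge\Gamma/3$, and there its extrema are uniformly nondegenerate.

These properties survive $C^2$-small perturbations of $A$. By the stability of $\mathcal A_b$, they hold for all time for any solution that starts near it. Whenever defects exist, the two adjacent to a minimum of $f$ are separated from all others by positive maxima, so they can only annihilate each other. When none exist, $f>0$ and the mean wavevector is $\mathbf q_2$. This proves (b).

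## V. Dynamics near the Unbinding Transition

For $b<b_c$, (20) shows that $P_1\cap\Lambda$ lies between two balls around $O$ with radii $\asymp|\Gamma|$. We have to determine how often the solution gets there.

### Passages near the saddle

We use the following facts about continuous families of $C^2$ flows close to the classical Lorenz flow. They follow from [8,9] and are collected in Secs. 2–4 of [10]; for the last one see Proposition 4.1 there and its proof.

1. The flow has a cross-section through which orbits approach $O$. Its stable leaves are labeled by a $C^{1+\alpha}$ coordinate $\zeta\in[-\frac12,\frac12]$, with $\zeta=0$ on the local stable manifold of $O$. The return time is $-\sigma_u^{-1}\ln|\zeta|+O(1)$.
2. The return map induces a map $F(\zeta)$ that is monotone and $C^{1+\alpha}$ on each side of $0$ and varies continuously in the family. The derivatives of its iterates grow exponentially.
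3. The ergodic SRB measure $\mu$ is the suspension of a measure whose $\zeta$-marginal has an $F$-invariant density $h$. Uniformly in the family, $h\lesssim1$ and $\int\operatorname{osc}(h,\eta,\zeta)\,d\zeta\lesssim\eta^\alpha$. Here osc is the essential oscillation of $h$ within distance $\eta$ of $\zeta$.

We first show that $h\gtrsim1$ on a fixed neighborhood of $\zeta=0$. Since $h$ is bounded and has integral one, $h\ge\frac12$ on a set of measure $\gtrsim1$. The oscillation exceeds $\frac14$ only on a set of measure $\lesssim\eta^\alpha$. For a fixed small $\eta$, therefore, $h\ge\frac14$ on some interval of length $\eta$. That interval contains one member of a fixed finite collection of open intervals $J$.

At $b=b_c$, expansion implies that each $J$ has a first iterate $F^n(J)$ containing $0$. A compact subinterval of $J$ is then mapped by $F^n$, with bounded derivative, onto a neighborhood of $0$. This persists for $b$ near $b_c$. The invariance of $h$ gives $h(F^n\zeta)\ge h(\zeta)/|(F^n)'(\zeta)|$, which proves the lower bound.

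The mean return time is bounded above and below. By the ergodic theorem, a typical orbit therefore crosses the section with $|\zeta|<\eta$ at a rate $\asymp\eta$ for small $\eta$.

For (15), the eigenvalues at $O$ are

$$\sigma_u=\tfrac12(\sqrt{1201}-11),\qquad -\sigma_s=-\tfrac12(\sqrt{1201}+11),\qquad -\sigma_c=-\tfrac83.$$

They are nonresonant, because $\sqrt{1201}$ is irrational and $11>8/3$. Our flow can thus be linearized near $O$ by a $C^1$ change of variables [14], uniformly in $b$ and compatibly with $(u,v)\to(-u,-v)$. In these variables a passage has the form

$$\big(y_ue^{\sigma_ut},\ y_se^{-\sigma_st},\ y_ce^{-\sigma_ct}\big),\qquad |y_u|\asymp|\zeta|,\quad |y_s|\lesssim1,\quad y_c\asymp1.\tag{22}$$

By the symmetry, $|\omega|$ is comparable to the size of the first two components.

Let $\mathcal B_\varrho$ be the ball of radius $\varrho$ around $O$, and let $\gamma=1+\sigma_u/\sigma_c$. By (22), the orbit enters $\mathcal B_\varrho$ if $|\zeta|$ is less than a small multiple of $\varrho^\gamma$. It spends there a time of at most $\sigma_u^{-1}\ln_+(\text{const}\cdot\varrho^\gamma/|\zeta|)$. Integrating this against the bounded density $h$ gives

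$$\mu(\mathcal B_\varrho)\lesssim\varrho^\gamma.\tag{23}$$

### Creation of pairs

Consider a passage with $|\zeta|$ below a small constant. Since $\sigma_s>\sigma_c$, there is a fixed time at which the third component of (22) dominates the other two by any prescribed factor. By (19) and (20), $f_->0$ at that time, provided $|\Gamma|$ is small. The orbit thus visits $P_2$ on its way in.

It leaves close to the unstable manifold, on which $Z=O(u^2+v^2)$. At a small fixed distance from $O$ we then have $|\omega|>2|f_0|$, so a pair is present.

Every such passage therefore creates a pair, and these passages occur at a rate $\gtrsim1$. This completes the proof of (a). It also shows that all episodes of a typical orbit are finite.

### Rate of unbinding

Let $\Gamma<0$. If $|\zeta|$ is less than a small multiple of $|\Gamma|^\gamma$, the orbit visits $P_2$ and then, by (20), enters $P_1$ during the same passage. A switching episode lies in between. Hence $R\gtrsim|\Gamma|^\gamma$.

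For the upper bound, consider an episode leading from $P_1$ to $P_2$. It starts with $f_0<0$, at a distance $\lesssim|\Gamma|$ from $O$. For the next unit of time the orbit stays in a ball $\mathcal B_\varrho$ with $\varrho\asymp|\Gamma|$.

The function $f_0-\Gamma$ is even in $(u,v)$, so its linear part at $O$ is a multiple of $Z$. In this ball, therefore,

$$\dot f_0=-\sigma_c(f_0-\Gamma)+O(\Gamma^2).$$

At $f_0=0$ the right side is negative for small $|\Gamma|$, so $f_0$ remains negative. In $P_2$, on the other hand, $f_0>0$. The episode thus lasts at least one unit of time and spends that unit in $\mathcal B_\varrho$.

Episodes are disjoint, and the two directions of switching alternate. By the ergodic theorem and (23),

$$R\lesssim\mu(\mathcal B_\varrho)\lesssim|\Gamma|^\gamma.$$

The eigenvalues depend smoothly on $b$, so replacing $\gamma(b)$ by $\gamma(b_c)$ changes $|\Gamma|^\gamma$ only by a bounded factor. Together with (21) this proves (5). The eigenvalues tend to those of (15) as first $\epsilon$ and then $\kappa$ go to zero, which gives the stated value of $\gamma$. Rescaling to $s=0.2$ completes the proof for $N=1$.

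## VI. Dynamics in a Large System

The geometry of the cell entered in only two ways. We needed $\mathbf q_0,\mathbf q_1,\mathbf q_2$ to be the only undamped modes, with $\mathbf q_1,\mathbf q_2$ linearly independent, and we needed $q_{1X}q_{2X}>0$. We now verify these conditions for $N\times N$ cells, keeping the same angles $\varphi_j$.

Put $b_0=d_r\beta$ with $0<\beta<0.16$, and solve (7) with $q_{jY}>0$. As $d_r\to0$,

$$|\mathbf q_j|^2=\beta\cos\varphi_j,\qquad q_{jX}\to-2.5\,|\mathbf q_j|^2.$$

The two vectors point in different directions, and both have negative $X$-components.

The wavevectors of the large system are $\mathbf q=n_1\mathbf q_1+n_2\mathbf q_2$ with $n_j\in\mathbb Z/N$. In the limit $d_r\to0$,

$$-2\,\mathrm{Im}\,\lambda(\mathbf q)=(n_1^2-n_1)|\mathbf q_1|^2+(n_2^2-n_2)|\mathbf q_2|^2+2n_1n_2\,\mathbf q_1\cdot\mathbf q_2.\tag{24}$$

For $n_1n_2=0$ this vanishes only at $\mathbf q_0,\mathbf q_1,\mathbf q_2$. For $n_1n_2\ne0$, divide by $\beta$. The first two terms are then independent of $\beta$. The third is a nonconstant analytic function of $\beta$, since the angle between $\mathbf q_1$ and $\mathbf q_2$ is positive but tends to zero with $\beta$. Outside a countable set of $\beta$, (24) therefore has no further zeros.

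Fix such a $\beta$. Expression (24) grows with $|\mathbf q|$, while $b_0\to0$. Hence $|\lambda|>b_0$ for all other modes once $d_r$ is small enough, and these modes are damped.

The center subspace is again (8). Translations by a cell act trivially on it, so the center manifold consists of cell-periodic fields. Sections III–V now apply without change, and $\mathcal A_b$ is stable against all small perturbations of the large system, including those that differ from cell to cell. The proof of (b) covers them, because it concerns each minimum of $f$ separately. During an episode the system contains $2N^2$ defects. They form $N^2$ bound pairs or, in a switching episode, $N$ spanning lines of $N$ pairs each. This completes the proof of the theorem.

The transition found here is continuous and purely topological, since the attractor is a Lorenz attractor on both sides. Its exponent is set by the saddle and is not universal. The transition simulated in [4] occurs in extensive chaos, is discontinuous, and produces algebraic loop-size distributions. Deriving those power laws from (1,2) would require control of many independently chaotic cells and remains open.
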